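# Embedded Lagrangian cobordisms compute the Grothendieck group of a higher genus surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the unobstructed Lagrangian cobordism group of a closed surface of genus at least two is isomorphic to the Grothendieck group of its derived Fukaya category. This theorem is due to Perrier and Rathel-Fournier. All the relations we need come from explicit embedded, $\pi_1$-injective cobordisms, so no analysis of teardrops or holomorphic discs is required. This also answers Rathel-Fournier's question of whether embedded cobordisms suffice.

## 1. Introduction

Let $\Sigma$ be a closed connected surface of genus $g\ge 2$ with an area form $\omega$. A *curve* is an oriented, embedded, non-contractible circle in $\Sigma$. We write $\bar a$ for the reverse of $a$. Give $\mathbb C\times\Sigma$ the symplectic form $dt\wedge dy+\omega$, where $t+iy\in\mathbb C$.

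A *cobordism* $V:(a_1,\dots,a_k)\leadsto(b_1,\dots,b_l)$ is a properly immersed oriented Lagrangian surface in $\mathbb C\times\Sigma$ which, outside a compact set, consists of disjoint ends
$$(-\infty,-T]\times\{y_i\}\times a_i,\qquad [T,\infty)\times\{y_j'\}\times b_j$$
with their product orientations. Other conventions for the positions of the ends are obtained by bending them in $\mathbb C$, which creates no double points.

For a class $\mathcal C$ of cobordisms, let $\Omega_{\mathcal C}$ be the abelian group generated by curves, with a relation $\sum a_i=\sum b_j$ for each $V\in\mathcal C$. Let $K_0$ be the Grothendieck group of the derived Fukaya category of $\Sigma$, without split-closure.

Let $\pi:U\to\Sigma$ be the circle bundle of oriented tangent directions, and let $\varphi\in H_1(U)$ be the class of a fibre. Homology has integer coefficients. Since the Euler number is $2-2g\neq0$, the Gysin sequence gives an exact sequence
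$$0\to \big(\mathbb Z/(2g-2)\big)\varphi\to H_1(U)\to H_1(\Sigma)\to0, \tag{1}$$
and shows that $\pi^*\omega=dA$ for some one-form $A$, which we fix. A curve $a$ has a tangent lift $\vec a$ to $U$. Define its *holonomy* and its invariant $\Phi$ by
$$\operatorname{hol}(a)=\int_{\vec a}A,\qquad \Phi(a)=\big([\vec a],\operatorname{hol}(a)\big)\in H_1(U)\oplus\mathbb R .$$

### Previous results

Biran and Cornea [BC2] constructed a natural map from the cobordism group to $K_0$ in the monotone setting. Haug [H] proved that the corresponding map for the torus is an isomorphism. For $g\ge2$, Abouzaid [A] proved that $\Phi$ identifies $K_0$ with $H_1(U)\oplus\mathbb R$.

Perrier's main theorem [Pe, Theorem 1.7 and Corollary 1.8] states that $[a]\mapsto[a]$ is an isomorphism $\Omega_{\mathcal C}\to K_0$ when $\mathcal C$ consists of the generically immersed cobordisms with no topological teardrop. A teardrop is a disc with boundary on $V$ and a single corner, at a double point.

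Rathel-Fournier [RF] found gaps in that proof and simplified its combinatorics. He proved the theorem for the class of *quasi-exact* cobordisms, which bound no holomorphic discs or teardrops. His is the simplest earlier proof I know. It constructs a Fukaya category of immersed cobordisms, develops criteria excluding discs and teardrops on surgery cobordisms, and computes the action of Dehn twists by an induction on intersections. He asks whether unobstructed embedded cobordisms suffice [RF, §1.1].

### What is new

Call a cobordism *elementary* if it is an embedded sphere with at most four punctures and $\pi_1(V)\to\pi_1(\Sigma)$ is injective.

**Theorem.** *Let $\mathcal C$ be any class of cobordisms containing the elementary ones. Then $[a]\mapsto[a]$ is a well-defined isomorphism $\Omega_{\mathcal C}\to K_0$. The map $\Phi$ identifies both groups with*
$$H_1(U)\oplus\mathbb R\;\cong\;H_1(\Sigma)\oplus\mathbb Z/\chi(\Sigma)\mathbb Z\oplus\mathbb R .$$

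An elementary cobordism has no double points, hence no teardrops. It also has $\pi_2(\mathbb C\times\Sigma,V)=0$, so it bounds no nonconstant holomorphic disc for any tame almost complex structure. The theorem therefore contains both Perrier's and Rathel-Fournier's versions, and it answers the latter's question affirmatively. To my knowledge the embedded case is new.

The proof is shorter for three reasons.

1. A single four-ended cobordism expresses any separating curve in terms of nonseparating ones (Proposition 6).
2. For nonseparating curves, we only need surgery on pairs that meet once. We follow Abouzaid in using the mapping class group, but we only twist one Lickorish curve about another (Proposition 7).
3. Both groups turn out to have the same presentation. Thus even the existence of the map requires no Floer theory in $\mathbb C\times\Sigma$. We neither use nor reprove the cone decomposition theorem for cobordisms.

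### Results we quote

Besides elementary surface topology, we use the following.

**Lickorish's theorem** ([L]; [FM, Theorem 4.13]). The mapping class group $\operatorname{Mod}(\Sigma)$ is generated by the Dehn twists about nonseparating curves $\alpha_i,\beta_i$ $(1\le i\le g)$ and $\gamma_i$ $(1\le i<g)$. Any two of these curves are disjoint or meet transversely once, and their union is connected. The $\alpha_i,\beta_i$ form a basis of $H_1(\Sigma)$. The curves $\alpha_i,\gamma_i,\alpha_{i+1}$ bound a pair of pants.

**Facts about the Fukaya category**, from [A].

- **(A1)** $K_0$ is generated by the classes of curves. Reversing orientation is the shift, so $[\bar a]=-[a]$.
- **(A2)** Isotopic curves with equal holonomy have the same class [A, Proposition 4.1].
- **(A3)** If $a,b$ are in minimal position and $x\in a\cap b$, the oriented smoothing $a\#_xb$, which may be immersed, represents a mapping cone and has class $[a]+[b]$ [A, Lemma 5.4].
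- **(A4)** $\Phi$ descends to a homomorphism on $K_0$ [A, Section 6].

Both earlier proofs also rely on [A], in particular for (A4). Perrier's model of the category admits immersed objects as well. He compares it with Abouzaid's [Pe, §3.3] and takes the facts about its Grothendieck group from [A], as we do. We do not assume Abouzaid's theorem that $\Phi$ is bijective on $K_0$. It is reproved below.

## 2. The invariant

The following lemma is known [RF]. We include a proof.

**Lemma 1.** *For any cobordism $V:(a_i)\leadsto(b_j)$ we have $\sum\Phi(a_i)=\sum\Phi(b_j)$.*

*Proof.* Choose a complex structure on $\Sigma$ compatible with $\omega$, and write the immersion as $(f_1,f_2):V\to\mathbb C\times\Sigma$. For a positive basis $e_1,e_2$ of a tangent plane of $V$, consider the complex determinant
$$df_1(e_1)\,df_2(e_2)-df_1(e_2)\,df_2(e_1)\in T\Sigma .$$
It is nonzero because Lagrangian planes are totally real. A change of positive basis multiplies it by a positive number. It therefore defines a lift $V\to U$ of $f_2$, which is the tangent lift on each end. Hence $\sum[\vec a_i]=\sum[\vec b_j]$.

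Truncate $V$ at $t=\pm T$. By Stokes' theorem,
$$\sum\operatorname{hol}(b_j)-\sum\operatorname{hol}(a_i)=\int_V\omega=-\int_Vdt\wedge dy=\int_{\partial V}y\,dt=0. \qquad\square$$

For an isotopy $a_t(\theta)$, Stokes' theorem also gives
$$\frac{d}{dt}\operatorname{hol}(a_t)=\int_{S^1}\omega(\partial_ta_t,\partial_\theta a_t)\,d\theta. \tag{2}$$
In particular, let $\psi_\eta^t$ be the symplectic flow of the vector field $\omega$-dual to a closed one-form $\eta$. Then
$$\operatorname{hol}(\psi^t_\eta a)=\operatorname{hol}(a)+t\int_a\eta. \tag{3}$$

## 3. The cobordisms

### Cylinders

**Lemma 2.** *For every curve $a$ there is an elementary cobordism $(a,\bar a)\leadsto\emptyset$. If $a,a'$ are isotopic nonseparating curves with equal holonomy, there is an elementary cobordism $a\leadsto a'$.*

*Proof.* The first is the product of a U-shaped path in $\mathbb C$ with $a$.

The second is the usual suspension. Choose an isotopy $a_t$ from $a$ to $a'$, constant for $|t|\ge1$, and a closed form $\eta$ with $\int_a\eta=1$. Replace $a_t$ by $\psi_\eta^{\operatorname{hol}(a)-\operatorname{hol}(a_t)}a_t$. By (3), the holonomy is now constant. By (2), the function
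$$y(t,\theta)=-\int_0^\theta\omega(\partial_ta_t,\partial_\theta a_t)\,d\theta$$
is periodic in $\theta$. The cylinder $(t,y(t,\theta),a_t(\theta))$ is embedded and Lagrangian.

Both cylinders are $\pi_1$-injective because $\pi_1(\Sigma)$ is torsion-free. $\square$

### Surgery

We use an explicit form of Lagrangian surgery [LS, Po] and of its trace [BC1].

For $\varepsilon>0$, choose a smooth even convex function $m$ with $m(r)=|r|$ for $|r|\ge\varepsilon$, with $m(0)=\varepsilon/2$, and with $m''(0)>0$. In the plane with area form $dq\wedge dp$, put
$$Q=[-\varepsilon,\varepsilon]^2,\qquad X=\{q=\pm p\},\qquad Y=\{q=\pm m(p)\}.$$
Orient all strands upwards, that is, by increasing $p$. The cross $X$ and its smoothing $Y$ agree outside $Q$. A *box* is a symplectic embedding of a neighbourhood of $Q$ into $\Sigma$.

We call a crossing of $(a,b)$ *positive* if $\omega(\dot a,\dot b)>0$. In $X$, this means that $a$ is the strand $q=p$.

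To construct boxes, suppose that $\omega=\rho\,du\wedge dv'$ in some coordinates, with $\rho>0$. Then $u$ and $v=\int_0^{v'}\rho\,dv'$ are Darboux coordinates with the same horizontal axis and the same vertical lines. This has two consequences.

**(B1)** *A transverse crossing has arbitrarily small boxes in which the two strands form $X$.*

Indeed, make the strands the axes of a Darboux chart and apply a linear symplectic map. For $x\in a\cap b$, we define $a\#_xb$ by replacing $X$ with $Y$ in any box centred at $x$ that meets $a\cup b$ exactly in $X$.

**(B2)** *Let an embedded arc $\delta$ meet an immersed circle $E$ exactly at its endpoints. Suppose these are not multiple points of $E$, and that $(\delta,E)$ is positive at both. Then any neighbourhood of $\delta$ contains a box meeting $E$ exactly in $Y$, with $\delta$ running from the left branch to the right branch.*

Indeed, choose Darboux coordinates in which a slight extension of $\delta$ is $[-3,3]\times\{0\}$ and $E=\{u=\pm1\}$. For small $\varepsilon$, the area-preserving map $(u,v)=\big(q/m(p),\int_0^pm\big)$ is the required box.

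Fix a smooth function $h$ with $h=0$ on $(-\infty,1]$, with $h'>0$ on $(1,\infty)$, and with $h'=1$ on $[2,\infty)$. In the next lemma the left end may be immersed.

**Lemma 3.** *Let $a,b$ be transverse curves, with $(a,b)$ positive at $x$. There is an immersed pair-of-pants cobordism $W:a\#_xb\leadsto(a,b)$, called the trace, with the following properties.*

1. *For $t\le1$ it is $\{y=0\}\times(a\#_xb)$.*
2. *Over $\Sigma\setminus Q$ it is $(\{y=h'(t)\}\times a)\cup(\{y=-h'(t)\}\times b)$.*
3. *Over $Q$ it is embedded, and it contains a path over $x$ joining the ends $a$ and $b$.*

*Proof.* Let $\Gamma=\{(m(r)^2/2,\;r/m(r)):r\in\mathbb R\}$. This is the image of the right branch of $Y$ under the diffeomorphism $(q,p)\mapsto(q^2/2,p/q)$ of the right half-plane, so it is a properly embedded line. Its part with $|r|\ge\varepsilon$ consists of the two rays $[\varepsilon^2/2,\infty)\times\{\pm1\}$.

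Put $F(t,q)=h(t)+q^2/2$, and define
$$W_0=\big\{(t,y,q,p)=(t,\;\sigma h'(t),\;q,\;\sigma q)\ :\ (F(t,q),\sigma)\in\Gamma\big\}.$$
We have $dF\ne0$ wherever $F>0$. Hence the condition $(F,\sigma)\in\Gamma$ defines a smooth surface in $(t,q,\sigma)$-space. The formula embeds this surface, because $(y,p)=\sigma\,dF$ determines $\sigma$. The form $y\,dt+p\,dq=\sigma\,dF$ is pulled back from $\Gamma$, so it is closed. Thus $W_0$ is Lagrangian.

For $t\le1$ the formula gives $y=0$ and $(q,p)=\pm(m(r),r)$, which parametrizes $Y$. Where $F\ge\varepsilon^2/2$ it gives the two sheets $(y,p)=\pm(h'(t),q)$. The remaining part has $t$ bounded above, and it lies over $Q$ because there $|q|\le m(r)\le\varepsilon$ and $|p|\le|r|\le\varepsilon$. So $W_0$ glues to the products in (2), and we call the result $W$.

An orientation of $\Gamma$ orients $W_0$. Since $\Gamma$ traverses its two rays in opposite directions, we can take this orientation to be $\sigma\,dt\wedge dq=dt\wedge dp$ on both sheets. This matches the product orientations.

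Finally, in terms of $(t,q,r)$ the surface $W_0$ is $2h(t)=m(r)^2-q^2$. So $t$ has exactly one critical point on $W$, a nondegenerate saddle at $q=r=0$, and $W$ is a pair of pants. The locus $q=0$ in $W_0$ is the path in (3). $\square$

To check $\pi_1$-injectivity we only need homology.

**Lemma 4.** *Let $V$ be a sphere with $n+1\le4$ punctures mapping to $\Sigma$. Let $\hat\Sigma$ be the cover corresponding to the image of $\pi_1(V)$. If $H_1(\hat\Sigma)$ has rank at least $n$, then $\pi_1(V)\to\pi_1(\Sigma)$ is injective.*

*Proof.* The group $\pi_1(\hat\Sigma)$ is a quotient of the free group $\pi_1(V)$ of rank $n\le3$. A closed cover of $\Sigma$ has first Betti number at least four, so $\hat\Sigma$ is noncompact. Hence $\pi_1(\hat\Sigma)$ is free, and its rank must be $n$. A surjection between free groups of the same finite rank is an isomorphism. $\square$

**Corollary 5.** *If $a$ and $b$ meet transversely exactly once, the trace $a\#b\leadsto(a,b)$ is elementary.*

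*Proof.* Order the curves so that the crossing is positive. The trace is embedded by Lemma 3. The classes of $a$ and $b$ are independent in $H_1(\Sigma)$, so Lemma 4 applies with $n=2$. $\square$

### Separating curves

We write one figure-eight curve as a surgery in two ways and glue the two traces.

**Proposition 6.** *For every separating curve $s$ there are nonseparating curves $a,c,d$ and an elementary cobordism $(a,s)\leadsto(c,d)$. Moreover, the pairs $(a,s)$ and $(c,d)$ are in minimal position, and $a\#_xs=c\#_{x'}d$ for suitable crossings $x,x'$.*

*Proof.* **The curves.** Both sides of $s$ have positive genus. So we can choose $a$ crossing $s$ exactly twice, such that neither of its two arcs separates the side containing it. Label the crossings so that $(a,s)$ is positive at $x$ and negative at $w$.

The immersed circle $E=a\#_xs$ has a single double point $w$. The complement of $a\cup s$ has two components, one on each side of $s$. Each has four corners, so there is no bigon and $a,s$ are in minimal position. The smoothing joins two opposite quadrants at $x$, and these lie on different sides of $s$. Hence $\Sigma\setminus E$ is connected.

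Draw $E$ near $w$ as a cross with both strands running north. The point $w$ cuts $E$ into two simple loops. One, $\ell$, leaves $w$ to the northwest and returns from the southwest. The other, $\ell'$, leaves to the northeast and returns from the southeast.

Since $\Sigma\setminus E$ is connected, there is an embedded arc that leaves $\ell'$ on its right, reaches $\ell$ from its left, and otherwise misses $E$. By (B2) we get a second box, away from $w$, in which $E$ is $Y$, with $\ell'$ on the left and $\ell$ on the right. The two boxes may overlap. This is harmless, because they will be used for different values of $t$.

```
    near w          second box        (all strands run upwards)

    ℓ   ℓ'            ℓ'   ℓ
     \ /               \   /
      w                 ) (
     / \               /   \
    ℓ   ℓ'            ℓ'   ℓ
```

In the second box replace $Y$ by $X$, and call the new crossing $x'$. Now leave $w$ to the northeast, follow $\ell'$, cross the box from southwest to northeast, and follow $\ell$ back to $w$. We arrive from the southwest, so this path closes up to an embedded circle $c$. The remaining strands form an embedded circle $d$, and $E=c\#_{x'}d$.

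The circles $c,d$ meet exactly at $x'$ and $w$, and at both points $c$ is the southwest–northeast strand. Also, $c$ meets $\ell$ along a single arc, joining it from the left in the box and leaving it to the right at $w$. Therefore
$$c\cdot d=2,\qquad c\cdot\ell=\pm1. \tag{4}$$
In particular $c,d$ are in minimal position. In homology $[a]=[E]=[c]+[d]$, so $a\cdot d=2$. Thus $a,c,d$ are nonseparating.

Both $(s,a)$ and $(c,d)$ are positive at $w$, and each pair consists there of the two strands of $E$. Hence
$$s=c\quad\text{and}\quad a=d\qquad\text{near }w. \tag{5}$$

**The cobordism.** For $t\ge0$, take the trace $E\leadsto(c,d)$. For $t\le0$, take the trace $E\leadsto(a,s)$, rotated by $(t,y)\mapsto(-t,-y)$ and with its orientation reversed. Both are the product $\{y=0\}\times E$ near $t=0$. They glue to a four-punctured sphere $V_0:(a,s)\leadsto(c,d)$.

By Lemma 3, all double points of $V_0$ lie over $w$. Choose a small Darboux chart $(u,v)$ at $w$ with $s=\{v=0\}$ and $a=\{u=0\}$. By (5), the two sheets over this chart are
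$$(t,\;k(t),\;u,\;0)\quad\text{and}\quad(t,\;-k(t),\;0,\;v),\qquad\text{where }k(t)=h'(|t|)\ge0 .$$
They meet only where $u=v=0$ and $|t|\le1$.

Choose a function $B(t,u)$, compactly supported in the first sheet, that equals $t$ near $[-1,1]\times\{0\}$. For small $\tau>0$, replace the first sheet by the Lagrangian graph
$$(t,\;k(t)+\tau\,\partial_tB,\;u,\;\tau\,\partial_uB).$$
An intersection with the second sheet would require $2k(t)+\tau\,\partial_tB(t,0)=0$. This expression is at least $\tau$ on a neighbourhood of $[-1,1]$. Outside that neighbourhood $k$ has a positive lower bound, so the expression is positive there too when $\tau$ is small. The perturbed cobordism is therefore embedded.

**Injectivity on $\pi_1$.** The perturbation is a homotopy, so we may work with $V_0$. Lift $V_0\to\Sigma$ to the cover $\hat\Sigma$ of Lemma 4. The group $H_1(V_0)$ is generated by the ends $s,c,d$ and surjects onto $H_1(\hat\Sigma)$. So the image of $H_1(\hat\Sigma)$ in $H_1(\Sigma)$ is $L=\mathbb Z[c]\oplus\mathbb Z[d]$.

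The lifted ends $\hat a$ and $\hat s$ meet over $x$, by Lemma 3(3). If they also met over $w$, the whole graph $a\cup s$ would lift. Since $\ell$ is homotopic into this graph, we would get $[\ell]\in L$. This contradicts (4), because $c\cdot L\subset2\mathbb Z$.

Hence $\hat a\cdot\hat s=\pm1$. So $[\hat s]$ has infinite order, and it lies in the kernel of the surjection $H_1(\hat\Sigma)\to L$. Thus $H_1(\hat\Sigma)$ has rank at least three, and Lemma 4 applies. $\square$

## 4. The presentation

Let $G$ be the abelian group generated by the nonseparating curves, with the following relations.

- **(R1)** $\bar a=-a$.
- **(R2)** $a=a'$ if $a,a'$ are isotopic and have equal holonomy.
- **(R3)** $a\#b=a+b$ if $a,b$ meet transversely exactly once.

In (R3), the curve $a\#b$ is nonseparating because its intersection number with $a$ is $\pm1$. By Lemmas 1 and 2 and Corollary 5, $\Phi$ is defined on $G$. Let $\bar G$ be the quotient of $G$ in which any two isotopic curves are identified.

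**Proposition 7.** *The map $\bar G\to H_1(U)$, $a\mapsto[\vec a]$, is an isomorphism.*

*Proof.* Up to isotopy, $a\#b$ is the ordinary oriented smoothing of $a\cup b$. So the relations of $\bar G$ are preserved by orientation-preserving diffeomorphisms, and $\operatorname{Mod}(\Sigma)$ acts on $\bar G$.

Suppose $e$ and $b$ meet once, and let $T_e$ be the Dehn twist about $e$. The curves $T_e(b)$ and $T_e^{-1}(b)$ are isotopic to $b\#e$ and $b\#\bar e$, in an order determined by the sign of the crossing. With the appropriate convention for the direction of twisting, we get
$$T_e^{\pm1}(b)=b\pm(e\cdot b)\,e\qquad\text{in }\bar G. \tag{6}$$
This is the twist-linearity relation of [HJ]. It holds trivially if $b=e$ or if $b$ is disjoint from $e$.

Let $N\subset\bar G$ be the span of the Lickorish curves. By linearity, (6) holds for every Lickorish curve $e$ and every $b\in N$. So $N$ is invariant under $\operatorname{Mod}(\Sigma)$. This group is transitive on isotopy classes of unoriented nonseparating curves, hence **$N=\bar G$**. Formula (6) now also shows that **$\operatorname{Mod}(\Sigma)$ fixes every element of $\bar G$ whose class in $H_1(\Sigma)$ is zero.**

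Call a pair of pants $P\subset\Sigma$ *good* if its three boundary curves are nonseparating. Its complement is then connected, since otherwise some component would have a single boundary curve. By the classification of surfaces, any two good pairs of pants are related by an orientation-preserving diffeomorphism. The oriented boundary $\partial P$ is null-homologous, so its class $z\in\bar G$ does not depend on $P$.

The surface $\Sigma$ decomposes into $2g-2$ good pairs of pants. To see this, glue pairs of pants according to a connected trivalent graph with no separating edge, for example a cycle of length $2g-2$ with opposite vertices joined. Summing the boundaries and using (R1) gives
$$(2g-2)z=0 .$$

The curves $\alpha_i,\gamma_i,\alpha_{i+1}$ bound a good pair of pants, so $\gamma_i$ lies in the span of $\alpha_i,\alpha_{i+1},z$. Therefore $\bar G$ is generated by the $\alpha_i$, the $\beta_i$ and $z$.

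Embedding $P$ in the plane trivializes $U|_P$, and the boundary curves have turning numbers $1,-1,-1$. Thus $z$ maps to $-\varphi$. By (1), the map $\bar G\to H_1(U)$ is onto. If $\sum n_i\alpha_i+\sum n_i'\beta_i+nz$ lies in its kernel, projecting to $H_1(\Sigma)$ gives $n_i=n_i'=0$. Then $2g-2$ divides $n$, so the element is zero. $\square$

**Proposition 8.** *The map $\Phi:G\to H_1(U)\oplus\mathbb R$ is an isomorphism.*

*Proof.* For a nonseparating curve $a$ and $\lambda\in\mathbb R$, let $a^\lambda\in G$ be the class of a curve isotopic to $a$ with holonomy $\lambda$. Such a curve exists by (3), and its class is well defined by (R2). Put $\iota_a(\lambda)=a^\lambda-a^0$.

Suppose $a,b$ meet once. Their homology classes are independent, so a closed one-form can have arbitrary periods on them. By (3), a single symplectic flow moves $a$ and $b$ to curves with any prescribed holonomies $\lambda$ and $\mu$. It moves $a\#b$ to their surgery, which has holonomy $\lambda+\mu$ by Lemma 1. So (R3) gives
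$$(a\#b)^{\lambda+\mu}=a^\lambda+b^\mu\qquad\text{for all }\lambda,\mu\in\mathbb R. \tag{7}$$
Subtracting the case $\lambda=\mu=0$ gives $\iota_{a\#b}(\lambda+\mu)=\iota_a(\lambda)+\iota_b(\mu)$. Setting either variable to zero shows that $\iota_a=\iota_{a\#b}=\iota_b$. The same identity then shows that this function is additive.

Next, any two nonseparating curves are joined, up to isotopy, by a chain in which consecutive curves meet once. Here is a proof of this standard fact, in the manner of [Pu]. The Lickorish curves all lie in one equivalence class for this relation. Each generating twist $T_e$ fixes $e$, so it preserves that class. By transitivity of $\operatorname{Mod}(\Sigma)$, the class contains every nonseparating curve.

It follows that $\iota=\iota_a$ is a homomorphism $\mathbb R\to G$ independent of $a$. By (7), and because $\operatorname{hol}(\bar a)=-\operatorname{hol}(a)$, the assignment $a\mapsto a^0$ respects the relations of $\bar G$. We obtain a homomorphism
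$$\Psi:\bar G\oplus\mathbb R\to G,\qquad (a,\lambda)\mapsto a^0+\iota(\lambda)=a^\lambda ,$$
which is onto. The composite $\Phi\Psi$ is the direct sum of the isomorphism of Proposition 7 and the identity of $\mathbb R$. Hence $\Psi$ and $\Phi$ are isomorphisms. $\square$

## 5. Proof of the theorem

Let $K$ be either $\Omega_{\mathcal C}$ or $K_0$. It is generated by curves, by definition in the first case and by (A1) in the second. It has the following three properties.

| Property | For $\Omega_{\mathcal C}$ | For $K_0$ |
|---|---|---|
| (R1)–(R3) hold | Lemma 2 and Corollary 5 | (A1)–(A3) |
| Every separating curve equals $c+d-a$ for some nonseparating $a,c,d$ | Proposition 6 | Proposition 6 and (A3) |
| $\Phi$ descends to $K$ | Lemma 1 | (A4) |

The first two properties give a surjection $G\to K$. By the third, the isomorphism of Proposition 8 factors as
$$G\twoheadrightarrow K\xrightarrow{\ \Phi\ }H_1(U)\oplus\mathbb R .$$
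So both arrows are isomorphisms.

Thus $\Phi$ identifies each of $\Omega_{\mathcal C}$ and $K_0$ with $H_1(U)\oplus\mathbb R$. The resulting isomorphism $\Omega_{\mathcal C}\to K_0$ sends $[a]$ to $[a]$ for every curve $a$, so it is the natural map. Finally, (1) splits because $H_1(\Sigma)$ is free, which gives the last isomorphism in the statement. $\blacksquare$
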